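# Connection Preserving Deformations for Arbitrary Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connection preserving deformations of a generic linear $q$-difference system with values in a simple group of any type, with arbitrary slopes at $0$ and $\infty$. They form an explicit finite extension of a lattice and act birationally. Every untwisted extended affine Weyl group acts faithfully in this way, with its Dynkin diagram rotations given by monomial gauge transformations. Degrees grow at most quadratically. For integral slopes and transcendental $q$, under a positivity condition, they grow exactly quadratically in every direction except the dilation. Ormerod's lattice for $(A_2+A_1)^{(1)}$ is a case with structure group $PGL_2$.

*Mathematics Subject Classification:* 34M55; 39A13.

## 1 Introduction and outline

In Sakai's classification [26], a discrete Painlevé equation is a translation in an extended affine Weyl group, and the rest of the group supplies its Bäcklund transformations. The $q$-difference equations in this list also arise from linear problems. A system
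$$Y(qx)=A(x)Y(x)$$
and a rational gauge transformation $\tilde Y=RY$ give a new system, with coefficient
$$\tilde A(x)=R(qx)A(x)R(x)^{-1}.\tag{1.1}$$
Since $R$ multiplies the solutions at $0$ and $\infty$ alike, the connection matrix does not change [15]. Following [22], we take (1.1) as the definition of a connection preserving deformation, even when the formal solutions diverge.

Ormerod [22] compared the two descriptions for one $2\times2$ problem, that of $q$-$P_{\rm III}$ and $q$-$P_{\rm IV}$. He identified the translations of type $(A_2+A_1)^{(1)}$ with a quotient of the lattice of deformations. He then recovered the Dynkin diagram automorphisms as changes of variables between directions in that lattice.

Much more is known when the structure group is $GL_m$. Lattices of deformations are constructed in [4, 18, 23], and are interpreted as modifications of bundles in [1]. Rains [25] gives a general theory through noncommutative surfaces, with subexponential degree growth in many cases. Products of affine Weyl groups of type $A$ are treated in [8, 17, 19, 20, 28].

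For other root systems there are birational Weyl group actions [14, 21], and there are moduli spaces of group-valued Higgs fields and difference connections [7, 13]. Rains [24] remarks that deformations for other groups can be expressed through those for $GL_m$ in a faithful representation. We know of no determination of the group of these deformations, and no proof of their birationality or degree growth, for a general simple group.

We treat all simple groups and all slopes together. Sections 2 and 3 give the local and global theory. Theorem 4.1 determines the full group of deformations and shows that it acts birationally. Up to finite index, only the dilation $x\mapsto qx$ acts trivially. Section 5 obtains the extended affine Weyl groups and recovers the quotient in [22]. Theorem 6.1 gives the degree growth.

## 2 Birkhoff theory for a simple group

Fix $q\in\mathbb C^*$, not a root of unity, and write $\sigma f(x)=f(qx)$. Let $G$ be a simple complex group of adjoint type and rank $r$. Denote its Lie algebra by $\mathfrak g$, a maximal torus by $T$, opposite Borel subgroups by $B^\pm$, and the Weyl group by $W$. Let $P^\vee\supset Q^\vee$ be the coweight and coroot lattices.

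We write elements of $\widetilde W=P^\vee\rtimes W$ as $w=x^\xi\bar w$, and let $[w]$ be the class of $\xi$ in $P^\vee/Q^\vee$. The lift $\dot w$ is $x^\xi$ times a Tits lift of $\bar w$. The group $\widetilde W$ acts on $V=P^\vee\otimes\mathbb R$ by $wy=\bar wy-\xi$. We have $\widetilde W=W_a\rtimes\Omega$, where $W_a$ is the affine Weyl group and $\Omega\cong P^\vee/Q^\vee$ is the stabilizer of the open alcove $\{0<\alpha<1\text{ for all }\alpha>0\}$. We call the elements of $\Omega$ rotations of the affine Dynkin diagram.

We work over an algebraically closed field $K$ of infinite transcendence degree over $\mathbb C$. A $K$-point of an irreducible complex variety is *generic* if it lies in no proper complex subvariety.

Call $w\in\widetilde W$ *admissible*, of slope $\nu$, if there is a point $p$ in the open alcove with
$$wp=p-\nu,\qquad \bar w\nu=\nu .$$
Translations and elements of $\Omega$ are admissible. More generally, an element of length zero in the Levi subgroup centralizing its slope has an admissible conjugate, because it translates a line lying in no wall. Such elements represent all straight conjugacy classes [10], so all slopes occur.

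Fix an admissible $w$. Grade the loop algebra by giving $x^k\mathfrak g_\alpha$ degree $k+\alpha(p)$ and $x^k\mathfrak t$ degree $k$. The Iwahori subgroup
$$I=\{g\in G(K[[x]]):g(0)\in B^+\}$$
equals $T\ltimes I^+$, where $I^+$ is the exponential of the part of positive degree. Write $\mathfrak g((x))=\mathfrak n^-\oplus\mathfrak m\oplus\mathfrak n^+$ according to the sign of $\alpha(\nu)$. Let $M$ be the centralizer of $\nu$, and put $I_M=I\cap M(K((x)))$. The operator $\operatorname{Ad}\dot w$ raises degrees by $\alpha(\nu)$, so $\dot w$ normalizes $I_M$.

Every $A\in I\dot wI$ lies in $I^+t\dot wI^+$ for a unique $t\in T$. The class of $t$ in $T_w=T/(1-\bar w)T$ is the *exponent* of $A$. Gauge transformations in $I$ preserve it.

The next proof adapts the successive approximations used for Frobenius conjugation in [9]. For the regular case, compare [2].

**Lemma 2.1.** *Let $b=t\dot w$ and $A\in I^+bI^+$. A gauge transformation in $I^+$ takes $A$ into $bI_M$. If the exponent is generic, one such transformation takes $A$ to $b$.*

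*Proof.* Put $\theta=\operatorname{Ad}(b)^{-1}\sigma$. It preserves degrees on $\mathfrak m$ and raises them on $\mathfrak n^-$, while $\theta^{-1}$ raises them on $\mathfrak n^+$.

We first claim that, for a generic exponent, $1-\theta$ is invertible on each graded piece of $\mathfrak m$ of degree $d\ne0$. Let $\bar w^e=1$. On $x^k\mathfrak t$ the operator $\theta^e$ is $q^{ek}\neq1$. On a root space whose successive images are $x^{k_j}\mathfrak g_{\alpha_j}$, $1\le j\le e$, it is
$$\pm q^{\sum k_j}\prod_j\alpha_j(t)^{-1}.$$
Since $\sum(k_j+\alpha_j(p))=ed\ne0$, either $\sum k_j\ne0$ or $\sum\alpha_j$ is a nontrivial character of $T_w$. The claim follows.

A first gauge transformation brings $A$ to $b\exp H$ with $H$ of positive degree. A further one by $\exp Z$ replaces $\exp H$ by $\exp(\theta Z)\exp H\exp(-Z)$. Suppose the terms to be removed begin in degree $d$, with components $H^-,H^0,H^+$. Take
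$$Z=H^-+(1-\theta)^{-1}H^0-\theta^{-1}H^+.\tag{2.1}$$
Both $Z$ and $\theta Z$ have degree at least $d$, and
$$\theta Z-Z+H^-+H^0+H^+=\theta H^-+\theta^{-1}H^+$$
has degree greater than $d$. So do all the new commutator terms. The set of degrees is discrete, so the iteration converges. For the first assertion, leave the terms in $\mathfrak m$ alone and omit the middle term of (2.1). ∎

Let $Z(w)$ be the centralizer of $w$ in $\widetilde W$. For $\gamma=x^\xi\bar\gamma\in Z(w)$ we have
$$\sigma(\dot\gamma)\,t\dot w\,\dot\gamma^{-1}=\epsilon\, q^\xi\bar\gamma(t)\,\dot w,\tag{2.2}$$
where $\epsilon\in T$ is independent of $t$ and $\epsilon^2=1$. These are all the local deformations.

**Theorem 2.2.** *Let $b=t\dot w$ have generic exponent, let $g\in G(K((x)))$, and put $b'=\sigma(g)bg^{-1}$.*

*(a) If $b'\in I\dot wI$, then $g\in I\dot\gamma$ for a unique $\gamma\in Z(w)$.*

*(b) If $g\in I$ and $b'\in T\dot w$, then $g\in T$.*

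*(c) If $\gamma\in Z(w)$ fixes the exponent of $b$, then $\gamma\in\Omega$. If in addition $w$ is a translation, then $\gamma=1$.*

*Proof.* (a) By Lemma 2.1 we may assume $b'\in I_M\dot w$. Let $\bar w^e=1$, so that $w^e=x^{e\nu}$. Iterating gives $\sigma^e(g)b_e=b'_eg$ with $b_e,b_e'\in x^{e\nu}I_M$. Split $\operatorname{Ad}g$ into blocks according to the eigenvalues of $\nu$. Comparing orders in $x$ shows that the off-diagonal blocks vanish. Hence $g\in M(K((x)))$.

Let $g\in I_M\dot\gamma I_M$. The equation $\sigma(g)=b'gb^{-1}$ gives $\gamma=w\gamma w^{-1}$. We have $I_Mg=I_M\dot\gamma\exp Z$ for a unique $Z$ in the span of those root spaces of $\mathfrak m$ which $\gamma$ sends from positive to negative degree. This span is $\theta$-stable. The coset $I_Mg$ is $\theta$-fixed, because $\theta(g)=b^{-1}b'g$. Thus $\theta Z=Z$, and so $Z=0$. Uniqueness of $\gamma$ follows from the Bruhat decomposition.

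(b) As in (a), $g\in I_M$. Write $g=s\exp Z$ with $s\in T$ and $Z$ of positive degree. Then $\theta(g)\in Tg$ gives $\theta Z=Z$, so $Z=0$.

(c) By (2.2) and genericity, $\bar\gamma$ is trivial on $V/(1-\bar w)V$ and $\xi\in(1-\bar w)V$. For $\bar w=1$ this says $\gamma=1$. In general it gives $\gamma p-p\in(1-\bar w)V$. This vector is also fixed by $\bar w$, since $\gamma$ commutes with $w$ and $\bar\gamma\nu=\nu$. Hence $\gamma p=p$ and $\gamma\in\Omega$. ∎

From now on we write $I_0=I$. Reversing the grading gives the same results at infinity for
$$I_\infty=\{g\in G(K[[x^{-1}]]):g(\infty)\in B^-\}.$$

## 3 The associated linear problems

Fix admissible elements $w_0,w_\infty$ and nonzero dominant coweights $\mu_1,\dots,\mu_n$, with $n\ge1$ and
$$[w_0]+\sum_i[\mu_i]=[w_\infty].\tag{3.1}$$
Let $\mathcal X$ be the variety of pairs $(A,a)$, where $a=(a_1,\dots,a_n)$ consists of distinct nonzero points and $A$ is a rational map to $G$ with the following properties:

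- $A\in I_0\dot w_0I_0$ at $0$, and $A\in I_\infty\dot w_\infty I_\infty$ at $\infty$;
- $A\in G(\mathcal O_{a_i})(x-a_i)^{\mu_i}G(\mathcal O_{a_i})$ at $a_i$;
- $A\in G(\mathcal O_z)$ at every other point $z$.

Here $\mathcal O_z$ is the completed local ring at $z$. The characteristic data are $a$ and the exponents $\lambda$ at $0$ and $\kappa$ at $\infty$. The torus $T$ acts on $\mathcal X$ by constant gauge transformations. With $\ell$ the length function and $2\rho$ the sum of the positive roots, put
$$D=\ell(w_0)+\ell(w_\infty)+\sum_i\langle2\rho,\mu_i\rangle .$$

To deform $A$ we must allow nontrivial bundles. Let $\mathcal K_z$ be $I_0$ at $0$, $I_\infty$ at $\infty$, and $G(\mathcal O_z)$ elsewhere. A *framing* $g$ is a family of cosets $\mathcal K_zg_z$ in the local loop groups, almost all trivial. A rational map $R$ sends $g$ to the *equivalent* framing $gR^{-1}$. The *degree* of $g$ is the sum of the local classes of the $g_z$ in $P^\vee/Q^\vee$. For $u\in\widetilde W$, let $e_u$ be the framing equal to $\dot u$ at $0$ and trivial elsewhere.

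Framings up to equivalence form the stack $\mathrm{Bun}$ of $G$-bundles on $\mathbb P^1$ with flags at $0$ and $\infty$. We use three standard facts [11, 12].

1. Every framing is equivalent to exactly one $e_u$. The stabilizer $S_u$ of $e_u$ is an algebraic group, and $S_1=T$.
2. $\mathrm{Bun}$ is smooth, and its components are indexed by the degree. Their open dense points are the $e_u$ with $u\in\Omega$.
3. Two framings of the same degree agree, after an equivalence, away from any one prescribed point.

Let $H(g)$ be the set of framings $g'$ such that every $g'_zg_z^{-1}$ lies in the double coset prescribed above for $A$ at $z$. It is a product of Schubert cells and orbits, hence a smooth rational variety of dimension $D$. Let $H_u\subset H(e_u)$ consist of the framings equivalent to $e_u$, and put
$$X_u=\{A:e_uA\in H(e_u)\}.$$
The map $A\mapsto e_uA$ makes $X_u$ an $S_u$-torsor over $H_u$. In particular,
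$$\dim X_u=\dim H_u+\dim S_u.\tag{3.2}$$
The fibre of $\mathcal X$ over $a$ is $X_1$.

**Proposition 3.1.** *$H_u$ is dense in $H(e_u)$ if and only if $u\in\Omega$. Consequently $\mathcal X$ is irreducible and rational, of dimension $n+D+r$.*

*Proof.* Pairs $(g,g')$ with $g'\in H(g)$ form a Hecke correspondence on $\mathrm{Bun}$, which preserves the degree by (3.1). Both of its projections are smooth with irreducible fibres. The two preimages of an open dense point therefore meet. This proves density for $u\in\Omega$, and with it the last assertion.

Conversely, suppose $H_u$ is dense. Consider chains $e_u=g^0,g^1,\dots,g^N$ with $g^{j+1}\in\overline{H(g^j)}$. They form an irreducible variety. By induction, the chains with $g^N$ equivalent to $e_u$ are dense in it.

Take $N$ divisible by $|\Omega|$. At $0$ and $\infty$ we can return to the initial coset, by using at each step the element of length zero below $w_0$ or $w_\infty$. At $a_i$ we can reach every point of the closed Schubert variety of $N\mu_i$, including the initial one. Since $G$ is simple and $\mu_1\neq0$, these varieties at $a_1$ exhaust a component of the affine Grassmannian as $N$ grows.

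By fact 3, for large $N$ some chain ends at the open point of $\mathrm{Bun}$. A dense open set of chains then does so, and hence $u\in\Omega$. ∎

## 4 The symmetries of the linear problems

A *framed system* is a triple $(A,g,a)$ whose local matrices
$$A_z=g_{qz}(qx)A(x)g_z(x)^{-1}$$
lie in the prescribed double cosets. We also require that each of the two exponents is generic and that the $a_i$ lie in distinct $q$-orbits. A rational $R$ acts by (1.1) and $g\mapsto gR^{-1}$.

Left multiplication by $T$ preserves $\mathcal X$ and moves each exponent transitively. Hence a generic point of $\mathcal X$, with the framing $e_1$, is a framed system.

The following operations change the framing and leave $A$ fixed.

- For $\gamma_0\in Z(w_0)$, choose $g_0$ in its coset so that $A_0\in T\dot w_0$, and replace it by $\dot\gamma_0g_0$. This is a well-defined group action by Lemma 2.1 and Theorem 2.2(b). The group $Z(w_\infty)$ acts in the same way at infinity.
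- At $z=a_i$, replace $g_z$ by $g_{qz}(qx)A(x)$. This moves the singularity to $a_i/q$ without changing its type. The step is invertible.
- Relabel the $a_i$ by an element of $\mathfrak S_\mu$, the group of permutations preserving $(\mu_1,\dots,\mu_n)$.

Operations at different places commute. We obtain an action of $Z(w_0)\times Z(w_\infty)\times(\mathbb Z^n\rtimes\mathfrak S_\mu)$, which commutes with rational gauge transformations and with $\operatorname{Aut}(K/\mathbb C)$. The subgroup preserving the degree is
$$\Gamma=\Big\{(\gamma_0,\gamma_\infty,k,\pi):[\gamma_0]+\sum_ik_i[\mu_i]=[\gamma_\infty]\Big\}.$$
Its elements $(x^{\xi_0},x^{\xi_\infty},k,1)$ form a lattice $\Lambda$ of finite index. The rank of $\Lambda$ is $r_0+r_\infty+n$, where $r_0=\dim T_{w_0}$ and $r_\infty=\dim T_{w_\infty}$. By (3.1), $\Gamma$ contains the central element
$$\delta=(w_0,w_\infty,(1,\dots,1),1).$$

Let $\mathcal Y$ be the birational quotient of $\mathcal X$ by $T$ and by the scalings $x\mapsto cx$.

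**Theorem 4.1.** *Let $(A,a)$ be a generic point of $\mathcal X$.*

*(a) Each $\gamma\in\Gamma$ is realized by a gauge transformation $R_\gamma$, rational in $x$ and $(A,a)$, and unique up to left multiplication by $T$. This defines a birational action of $\Gamma$ on $\mathcal X/T$ and on $\mathcal Y$.*

*(b) Every rational gauge transformation taking $(A,a)$ to a point of $\mathcal X$ lies in $TR_\gamma$ for a unique $\gamma\in\Gamma$.*

*(c) The element $\delta$ acts by $A(x)\mapsto A(qx)$. The kernel of the action on $\mathcal Y$ contains $\langle\delta\rangle$ with index at most $|\Omega|$. It equals $\langle\delta\rangle$ if $w_0$ or $w_\infty$ is a translation.*

*Proof.* (a) Write $\gamma(A,e_1,a)=(A,g,a')$, and let $g$ be equivalent to $e_u$. We must show that $u=1$.

The set of $R$ with $gR^{-1}=e_u$ is an $S_u$-torsor. It is stable under $\operatorname{Aut}(K/\mathbb C(A,a))$, so it is defined over $\mathbb C(A,a)$. Choose $R$ generic in it over this field, and let $A'=\sigma(R)AR^{-1}$. Then $A'$ lies in the variety $X_u$ for $a'$.

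Apply the same reasoning to $\gamma^{-1}$ and $(A',e_u,a')$. It shows that $R^{-1}$ lies in a $T$-torsor defined over $\mathbb C(A',a')$. Using (3.2), we obtain
$$
\begin{aligned}
n+D+r+\dim S_u&=\operatorname{trdeg}\mathbb C(A,a,R)=\operatorname{trdeg}\mathbb C(A',a',R)\\
&\le\operatorname{trdeg}\mathbb C(A',a')+r\\
&\le n+\dim H_u+\dim S_u+r .
\end{aligned}
$$
Hence $\dim H_u=D$, and $u\in\Omega$ by Proposition 3.1. The degree is zero, so $u=1$.

Equality holds throughout, so $(A',a')$ is again generic in $\mathcal X$. By Hilbert's Theorem 90, the $T$-torsor of possible $R$ has a point $R_\gamma$ over $\mathbb C(A,a)$. The group law is inherited from the action on framings. The construction commutes with scalings, so it descends to $\mathcal Y$.

(b) Let $R$ be such a transformation. Then $e_1R$ is a framing of $A$ of degree zero, with the prescribed local types at some points $a'_j$. At $0$ and $\infty$, Theorem 2.2(a) supplies unique elements $\gamma_0$ and $\gamma_\infty$.

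Along a $q$-orbit in $K^*$, a nonsingular local matrix determines each of two neighbouring cosets from the other. Transport the trivial cosets in this way from the two ends of the orbit. The results agree if the orbit contains no $a_i$, and have relative position $\mu_i\neq0$ if it contains $a_i$.

Each of these $n$ orbits therefore contains some $a'_j$, hence exactly one, and $\mu_j=\mu_i$. The positions of the $a'_j$ determine $k$, $\pi$ and the framing on $K^*$. Thus $e_1R=\gamma e_1$, and $\gamma\in\Gamma$ because the degree is zero.

(c) The element $\delta$ replaces the coset of $g_z$ by that of $g_{qz}(qx)A(x)$ at every point $z$. Hence we may take $R_\delta=A$, and (1.1) gives $A(qx)$.

Suppose $\gamma$ acts trivially on $\mathcal Y$. Rational invariants separate generic orbits, so $A'$ is $T$-conjugate to $A(cx)$, with $a'=a/c$. The $a_i$ are algebraically independent, which forces $\pi=1$, $k=(j,\dots,j)$ and $c=q^j$. Thus $\gamma\delta^{-j}$ fixes both exponents. By Theorem 2.2(c) and the degree condition, it equals $(\omega,\omega,0,1)$ with $\omega\in\Omega$. If $w_0$ or $w_\infty$ is a translation, then $\omega=1$. ∎

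The formula for $\delta$ is the analogue of Drinfeld's factorization of the Frobenius of a shtuka into partial Frobenius maps.

## 5 Affine Weyl groups and the correspondence to $q$-$P_{\rm III}$ and $q$-$P_{\rm IV}$

Take $w_0=1$, all $\mu_i$ equal to $\mu$, and $w_\infty=\omega\in\Omega$ with $[\omega]=n[\mu]$. Let $W_a^\omega$ be the centralizer of $\omega$ in $W_a$, and write
$$\widetilde W(A_{n-1}^{(1)})=(\mathbb Z^n\rtimes\mathfrak S_n)/\mathbb Z(1,\dots,1).$$

**Corollary 5.1.** *For every $G$, $\mu$ and $n$, the group of transformations of $\mathcal Y$ induced by connection preserving deformations is*
$$W_a^\omega\rtimes\big(\widetilde W\times\widetilde W(A_{n-1}^{(1)})\big).$$
*A rotation $\omega'\in\Omega\subset\widetilde W$ acts by the monomial gauge transformation $R=\dot\omega'$.*

*Proof.* Since $\Omega$ is abelian, $Z(\omega)=W_a^\omega\rtimes\Omega$. The degree condition determines the $\Omega$-component of $\gamma_\infty$ from the other entries. Hence
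$$\Gamma\cong W_a^\omega\rtimes\big(\widetilde W\times(\mathbb Z^n\rtimes\mathfrak S_n)\big),$$
with $\delta$ corresponding to $(1,\dots,1)\in\mathbb Z^n$. Now apply Theorem 4.1. The rotation $\omega'$ is the element $(\omega',\omega',0,1)$. Since $\dot\omega'$ normalizes $I_0$ and $I_\infty$, this element sends $e_1$ to $e_1\dot\omega'$. ∎

In particular, two directions related by a rotation give equivalent evolution equations, and the equivalence is itself a gauge transformation. Table 1 lists some cases. Its last column, $D-r_0-r_\infty$, is a lower bound for the order of the equations.

| $G$ | $\mu$ | $n$ | Coxeter type of $W_a^\omega$ | $D-r_0-r_\infty$ |
|---|---|---|---|---|
| $PGL_2$ | minuscule | $3$ | trivial | $2$ |
| $PGL_m$ | first fundamental | $n$ | $A_{g-1}^{(1)}$, $g=\gcd(m,n)$ | $(m-1)(n-1)-g+1$ |
| $E_6$ | minuscule | $1$ | $G_2^{(1)}$ | $8$ |
| $E_7$ | minuscule | $1$ | $F_4^{(1)}$ | $16$ |
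| $E_8$ | highest coroot | $1$ | $E_8^{(1)}$ | $42$ |

*Table 1. Some cases of Corollary 5.1.*

The family in the second row contains the Lax matrices of the Kajiwara–Noumi–Yamada systems [17, 20], and its three root systems are those found in [19]. The first row gives $\widetilde W((A_2+A_1)^{(1)})$ with all six rotations; compare the Lax pair in [16].

The linear problem of [22] is a different member of our class. Its formal types are $\operatorname{diag}(\lambda_1,\lambda_2x)$ and $\operatorname{diag}(\kappa_1x^2,\kappa_2x)$, and its determinant has two simple nonzero roots. Modulo scalars and a constant gauge, it is therefore the case
$$G=PGL_2,\qquad w_0=x^{-\mu},\qquad w_\infty=x^{\mu},\qquad\mu_1=\mu_2=\mu,$$
with $\mu$ minuscule. Here $\Gamma=\Lambda\rtimes\mathfrak S_2$, and $\Lambda$ consists of the vectors in $\mathbb Z^4$ with even sum.

In the notation of [22], comparison of the parameter shifts gives
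$$\Lambda=\mathscr L/\langle T_{\kappa_1,\kappa_2,\lambda_1,\lambda_2}\rangle,\qquad \delta=T_{a_1,\lambda_1}^{-1}T_{\kappa_1,\lambda_1}T_{a_2,\lambda_1}^{-1}.$$
Thus $\Lambda/\mathbb Z\delta\cong\mathbb Z^3$ is Ormerod's quotient. Theorem 4.1 also shows that the rotation of order three is not a gauge transformation of that particular problem, since $\mathbb Z^3\rtimes\mathfrak S_2$ has no element of order three.

## 6 Degree growth along the lattice

Let $(A,a)$ be generic. Let $\Bbbk$ be the algebraic closure of $\mathbb C(a,\lambda,\kappa)$ in $K$, and put $L=\Bbbk(A)$. Fix a polarized normal projective model of $L/\Bbbk$. The *height* $h$ of a tuple of elements of $L$ is the degree of their least common polar divisor. It extends to finite extensions of $L$, and a fixed rational map increases $1+h$ by at most a bounded factor.

Choose generators $f_1,\dots,f_s$ of $\mathbb C(\mathcal X)^T$, and define
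$$\deg\gamma=h(\gamma^*f_1,\dots,\gamma^*f_s).$$
This is the degree of $\gamma$ in the dynamical variables, with the characteristic data regarded as constants. Its order of growth does not depend on the choices made.

When $w_0=x^{\nu_0}$ and $w_\infty=x^{\nu_\infty}$, let $\nu_0^+$ and $\nu_\infty^-$ be the dominant conjugates of $\nu_0$ and $-\nu_\infty$. For each fundamental weight $\varpi_j$, put
$$m_j=\Big\langle\varpi_j,\ \nu_0^++\nu_\infty^-+\sum_i\mu_i\Big\rangle .$$
These numbers are positive integers by (3.1).

**Theorem 6.1.**

*(a) For all $G$ and all slopes, $\deg\gamma=O(1+N^2)$, where $N$ is the word length of $\gamma\in\Gamma$.*

*(b) Suppose that $q$ is transcendental, that $w_0$ and $w_\infty$ are translations, and that $m_j\ge2$ for all $j$. If $\gamma$ has finite order modulo $\langle\delta\rangle$, then $\deg\gamma^N$ is bounded. Otherwise $\deg\gamma^N\asymp N^2$.*

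The problem of [22] has $m_1=2$. For transcendental $q$, part (b) also applies to Corollary 5.1 for every $G$ whenever $\mu\in Q^\vee$ and $n\ge2$, and to the $E_8$ row of Table 1.

*Proof of (a).* After a fixed finite extension of $L$ and a local gauge transformation in $T$, the element $t$ of Lemma 2.1 is defined over $\Bbbk$. The initial $\exp H$ in that lemma may be taken rational in $x$. Hence there is an effective divisor $\Delta$ such that the term of $H$ of degree $d$ has poles bounded by $d\Delta$.

Step (2.1) preserves this property, because its operators have constant coefficients and do not lower degrees. So the first $O(N)$ coefficients of the normalizing gauge transformations at $0$ and $\infty$ have poles bounded by $O(N)\Delta$.

The framing $g=\gamma e_1$ is nontrivial at $O(N)$ further points, all constant. At each of them it is a product of $O(N)$ matrices $A(q^jx)^{\pm1}$, only one of which is singular there. After enlarging $\Delta$, its first $O(1)$ Laurent coefficients also have poles bounded by $O(N)\Delta$.

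Now consider the space
$$\{Z\in\mathfrak g(x):\operatorname{Ad}(g_z)Z\text{ is regular at }z\text{ for all }z\}=\operatorname{Ad}(R_\gamma)^{-1}\mathfrak g .$$
Its elements have a common denominator in $\Bbbk[x]$, and numerators of degree $O(N)$. They are cut out by $O(N)$ linear equations whose coefficients have poles bounded by $O(N)\Delta$. Cramer's rule gives a basis matrix $S(x)$ whose coefficients have joint height $O(N^2)$.

Put $R_1(x)=R_\gamma(1)^{-1}R_\gamma(x)$. Then $\operatorname{Ad}R_1(x)^{-1}=S(x)S(1)^{-1}$ has height $O(N^2)$. So does its inverse, which is its transpose for the Killing form.

It remains to find the constant $c$ in $R_\gamma=cR_1$. It is determined up to $T$ by
$$(g_0R_1^{-1})(0)\in B^+c,\qquad(g_\infty R_1^{-1})(\infty)\in B^-c.$$
Both left sides have height $O(N^2)$, and $c$ is obtained from them by one Gauss decomposition. Hence $R_\gamma$ can be chosen of height $O(N^2)$, and (1.1) gives the bound. ∎

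For the lower bound we pass to the autonomous limit, where the lattice acts by translations on a Jacobian. That translations produce quadratic growth is a familiar idea [3], and the linearization on cameral curves is that of [13]. The main point is to show that no unexpected translation is torsion.

*Proof of (b).* The powers of $\delta$ have bounded degree, and $\Lambda$ has finite index. By (a), it suffices to prove $\deg v^N\ge cN^2$ for some $c>0$ and all large $N$, when $v=(\xi_0,\xi_\infty,k)\in\Lambda\setminus\mathbb Q\delta$.

*Step 1: reduction to $q=1$.* The construction is defined over $\overline{\mathbb Q}(q)$, so we may regard $q$ as an indeterminate. The variety $\mathcal X$ and the functions $a,\lambda,\kappa$ do not depend on $q$.

Run the proof of Lemma 2.1 leaving the terms in $\mathfrak t$ alone. This brings $A$ into $x^{\nu_0}T(\mathcal O_0)$, and the only denominators are the $1-q^j\alpha(\lambda)^{-1}$, which do not vanish at $q=1$. Translations commute with $T(\mathcal O_0)$, so this weaker normal form defines the same action of $\Lambda$. At $q=1$ the normalizing element of $I_0$ is unique up to $T(\mathcal O_0)$, because $\lambda$ is generic. The same holds at infinity. Thus $\Lambda$ acts at $q=1$, and the proof of Theorem 4.1(a) applies unchanged.

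Near $a_i$, the framing $v^Ne_1$ is given by a single product of matrices $A(q^jx)^{\pm1}$ along a divisor $\prod_j(x-q^{-j}a_i)$. The corresponding bundle therefore forms a family over a neighbourhood of $q=1$. Its special fibre is the open point $e_1$, so the trivializing gauge transformation can be chosen regular at $q=1$. Heights do not increase under specialization. We may therefore assume $q=1$.

*Step 2: characteristic polynomials.* Let $\hat G$ be the simply connected cover of $G$, with torus $\hat T$. Let $\chi_j$ be its irreducible character of lowest weight $-\varpi_j$. Put
$$z(x)=x^{\nu_0^+}\prod_i(x-a_i)^{\mu_i},$$
and let $\hat z$ be a multivalued lift to $\hat T$. The map $Az^{-1}$ has trivial class in $P^\vee/Q^\vee$ at every finite point, so it has a rational lift $\hat A$. By the local conditions,
$$P_j(x)=\varpi_j(\hat z)\,\chi_j(\hat A\hat z)$$
is a polynomial of degree at most $m_j$. The eigenvalues of $A$ are the elements $t=\tau z$, where $\tau\in\hat T$ satisfies
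$$P_j(x)=\sum_\eta(\eta+\varpi_j)(z(x))\,\eta(\tau),\qquad1\le j\le r.\tag{6.1}$$
The sum is over the weights of $\chi_j$, with multiplicity.

At $x=0$ the right sides have lowest terms $\varpi_j(\tau)^{-1}$, so they are algebraically independent functions of $\tau$. Their Jacobian is thus generically nonzero. For generic constant terms $P_j(0)$, Hensel's lemma solves (6.1) in $\hat T(\mathcal O_0)$, whatever the other coefficients are. The same argument applies at infinity.

We claim that $a$ and all the coefficients of the $P_j$ are algebraically independent. Let
$$\varepsilon(c)=\prod_i\exp(c_iF_i)\dot s_i$$
be Steinberg's section, with $F_i$ the negative simple root vectors. Steinberg's trace computation [27, §7], used in this setting in [5], gives
$$\varpi_j(\hat z)\chi_j(\varepsilon(c)\hat z)=\pm c_j+\cdots .$$
The omitted terms are polynomial in the simple roots of $z$ and in those $c_i$ for which $\varpi_i$ has smaller height than $\varpi_j$. Solving this triangular system, we realize any polynomials $P_j$ by $\varepsilon(c(x))z(x)$ with polynomial $c(x)$.

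This matrix has type $\mu_i$ at $a_i$ and is regular elsewhere on $K^*$. For generic $P_j$ of degrees $m_j$, Hensel's lemma and Hilbert's Theorem 90 conjugate it into $x^{\nu_0}T(\mathcal O_0)$ and $x^{\nu_\infty}T(\mathcal O_\infty)$. It therefore has a framing of the prescribed type. A translation at $0$ makes the degree zero.

For fixed $a$, the stack of all such framed matrices is the fibre product of the Hecke correspondence with the diagonal of $\mathrm{Bun}$. All three stacks in this fibre product are smooth, so each of its components has dimension at least $D$. Its stratum over $e_u$ has dimension $\dim H_u$, by (3.2). By Proposition 3.1, the stratum $X_1/T$ is dense in degree zero. This proves the claim.

The $2r$ constant and leading coefficients of the $P_j$ lie in $\Bbbk$. It follows that $a,\lambda,\kappa$ are algebraically independent, and that the remaining coefficients are algebraically independent over $\Bbbk$.

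*Step 3: the cameral curve.* Let $\mathcal B$ be the affine space over $\Bbbk$ of these remaining coefficients. Let $U=\mathbb P^1\setminus\{0,\infty,a_1,\dots,a_n\}$, and define $\mathcal C\subset\mathcal B\times U\times\hat T$ by (6.1). Since $m_j\geq2$, we may solve for the coefficient of $x$ in each $P_j$. Hence
$$\mathcal C\cong U\times\hat T\times\mathbb A^{\dim\mathcal B-r}.\tag{6.2}$$
The group $W$ acts on $\mathcal C$ through its action on $\tau\hat z$, with quotient $\mathcal B\times U$. The eigenvalue map $t:\mathcal C\to T$ is equivariant.

Let $C$ be the smooth completion of the generic fibre of $\mathcal C\to\mathcal B$. Its points over $0$ and $\infty$ are rational and unramified, by Hensel's lemma. In particular $C$ is geometrically irreducible.

Define a divisor $E_v$ on $C$, with coefficients in $P^\vee$, as follows:

- over $0$, at the point where $t\sim\bar w(x^{\nu_0}\lambda)$, its coefficient is $\bar w\xi_0$;
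- over $\infty$, at the point where $t\sim\bar w(x^{\nu_\infty}\kappa)$, its coefficient is $-\bar w\xi_\infty$;
- over $a_i$, it equals $k_i\operatorname{div}t$.

This divisor is $W$-equivariant, so it has degree zero. We have $E_\delta=\operatorname{div}t$. Since $P_j(a_i)\ne0$, the map $t$ is singular over each $a_i$, so $v\mapsto E_v$ is injective.

Write $A=QtQ^{-1}$ over $K(C)$. At a point $y\in C$, with uniformizer $\pi_y$, the Iwasawa decomposition gives
$$g_{x(y)}Q\in G(\mathcal O_y)\,\pi_y^{\zeta_y}\,N^+,$$
where $N^+$ is the loop group of the unipotent radical of $B^+$. The class $\mathcal L$ of $\sum\zeta_yy$ in $\operatorname{Pic}(C)\otimes P^\vee$ is independent of $Q$ and invariant under rational gauge transformations. The operations of Section 4 multiply $g_{x(y)}Q$ on the right by $x^{\bar w\xi_0}$, $x^{\bar w\xi_\infty}$ or $t^{k_i}$. Therefore
$$\mathcal L(v^NA)=\mathcal L(A)+N[E_v].\tag{6.3}$$

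*Step 4: $[E_v]$ is not torsion.* Suppose that a positive multiple of $E_v$ is the divisor of a rational map $\Phi:C\to T$. We may take $\Phi$ defined over $\Bbbk(\mathcal B)$. Replacing it by the product of its $W$-transforms, we may also assume it is equivariant. Regard $\Phi$ as a rational map on $\mathcal C$.

A prime divisor $\Sigma'$ of zeros or poles of $\Phi$ lies over $\Sigma\times U$, for some prime divisor $\Sigma\subset\mathcal B$. The order of $\Phi$ along $\Sigma'$ is a nonzero coweight fixed by the stabilizer $W'$ of $\Sigma'$. Hence $W'$ also fixes a nonzero character $\eta$ of $T$.

The function $\eta(t)$ on $\Sigma'$ then descends to a unit on $U$ over $\Bbbk(\Sigma)$. It therefore has the form $fx^{l_0}\prod(x-a_i)^{l_i}$, with $f\in\Bbbk(\Sigma)$. The Hensel solutions at $0$ and $\infty$ exist over every point of $\mathcal B$. Comparing leading coefficients gives
$$\eta(\bar w\lambda)=\eta(\bar w'\kappa)\prod_i(-a_i)^{l_i}$$
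for some $\bar w,\bar w'\in W$. This contradicts the independence of $a,\lambda,\kappa$.

So $\Phi$ is a morphism $\mathcal C\to T$. By (6.2), a power of it has the form
$$c\,x^{\zeta_0}\prod_i(x-a_i)^{\zeta_i}\,\psi(t),\qquad\psi\in\operatorname{End}T .$$
Since $W$ acts absolutely irreducibly and nontrivially on $V$, equivariance forces every $\zeta_i$ to vanish and $\psi$ to be a power map. Then $E_v$ is a rational multiple of $E_\delta$, contrary to the choice of $v$.

*Step 5: heights.* Let $J$ be the Jacobian of $C$. By Step 4 there is a character $\eta$ such that $y=\eta[E_v]\in J(\Bbbk(\mathcal B))$ is not torsion. Work over a finite extension $L'$ of $L$ containing $\Bbbk(\mathcal B)$, and let $\hat h$ be a Néron–Tate height on $J$. It is a quadratic form, and differs from a Weil height by a bounded function.

We use the Lang–Néron theorem in the following form [6, §9]. If $\hat h(y)=0$, then a positive multiple of $y$ equals $\varphi(y_0)$, where $J_0$ is an abelian variety over $\Bbbk$, $y_0\in J_0(\Bbbk)$, and $\varphi:J_0\to J$ is a homomorphism over $L'$.

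Such a $\varphi$ is defined over a finite Galois extension of $\Bbbk(\mathcal B)$. The sum of its conjugates is defined over $\Bbbk(\mathcal B)$, and it is nonzero because $y$ is not torsion. Its dual gives a nonconstant rational map from $\mathcal C$ to an abelian variety. This is impossible by (6.2). Hence $\hat h(y)>0$.

Subtract a fixed multiple of a rational point of $C$ from $\eta\mathcal L$, to obtain a point of $J$. By (6.3), its value at $v^NA$ has height $N^2\hat h(y)+O(N)$. On the other hand, its coordinates are fixed algebraic functions of $f_1,\dots,f_s$, and every $v^NA$ is generic. So this height is $O(1+\deg v^N)$, which proves the lower bound. ∎

## 7 Conclusion

For every simple group and all slopes, the connection preserving deformations of a generic system form the group $\Gamma$, built from two centralizers in $\widetilde W$ and the shifts and permutations of the finite singularities. The quotient found in [22] is the quotient by the dilation. Under the hypotheses of Theorem 6.1(b), every other direction has quadratic degree growth, so no further direction can be discarded.

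The lower bound is not proved here for fractional slopes, for algebraic $q$, or when some $m_j=1$. The classification also concerns gauge transformations only. Particular linear problems can have further symmetries, as the rotation of order three in [22] shows.
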